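\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{array}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Non-smoothable monomial curves in six-space}
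\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monomial curves in three-space are smoothable, whereas the non-smoothable monomial
curves in the literature have embedding dimension at least eight. We construct
non-smoothable monomial curves of embedding dimension six, for instance the curve with
semigroup $\langle 168,169,172,192,193,196\rangle$. The construction works in every
characteristic.

We also show that in fixed embedding dimension non-smoothability is not exceptional.
For every $e\geq 6$ a positive proportion of the monomial curves in $\A^e$, ordered by
the size of their exponents, is not smoothable. These curves even keep a fixed fraction of
their $\delta$-invariant in every deformation.
\end{abstract}

\maketitle

\section*{Introduction}
A monomial curve $t\mapsto (t^{a_1},\dots,t^{a_e})$ is smoothable if $e\leq 3$, as is
every reduced space curve \cite{Sc}. For large $e$ this is no longer so. Two questions
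arise. How many exponents does a non-smoothable monomial curve need? And if $e$ is fixed, are
at least almost all monomial curves in $\A^e$ smoothable?

The dimension counts that go back to Mumford \cite{Mu} and Pinkham \cite{Pi} do not help here.
They concern the general member of a family of singularities, and a monomial curve is a very
special member. The first non-smoothable monomial curve was found by Buchweitz \cite{Bu}. Its
semigroup $\langle 13,\dots,18,20,22,23\rangle$ has nine generators. Komeda \cite{Ko} found the
example $\langle 13,\dots,18,21,23\rangle$ with eight generators. Both are studied in
Stevens' recent paper \cite{St}, and we know of no earlier example with fewer generators.

More is known about the weaker property that the semigroup is not a Weierstrass semigroup.
By Pinkham's theorem \cite{Pi} this means only that there is no smoothing of negative weight.
Komeda \cite{Ko2} gave a non-Weierstrass semigroup with six generators, but its curve
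is smoothable, as shown in \cite{St}. Eisenbud and Schreyer \cite{ES} have now found
non-Weierstrass semigroups with four generators. Their argument also concerns only deformations
of negative weight.

In this paper we show that six generators suffice for non-smoothability. Let $4\leq p\leq q$,
$q\geq 6$ and $n=pq(q+1)$. We prove that the curve with semigroup
\[
\langle n,\ n+1,\ n+p,\ n+pq,\ n+pq+1,\ n+pq+p\rangle
\]
is not smoothable, and does not even deform into a Gorenstein curve (Theorem \ref{thm:six}).
The obstruction is the invariant of Buchweitz. We read it as the failure of Gerstenhaber's inequality
for a module of finite length: the algebra of operators is larger than the module on
which it acts. Such a module can be designed by removing a few elements from a
symmetric semigroup. Our smallest example has genus $793$, far beyond the range of the
enumerations by genus, which reach genus $35$ in \cite{GMTV}.

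We then answer the second question, in the negative, for every $e\geq6$. Among the semigroups with
$e$ minimal generators, all at most $X$, those with a non-smoothable curve form a proportion that
stays bounded away from zero as $X\to\infty$ (Theorem \ref{thm:density}). As far as we know,
this was not known for any $e$. For the proof we write Buchweitz' invariant as an integral over a
torus, which depends continuously on the lattice of relations between the generators. The result
should be compared with the count by genus. There Komeda asked for the proportion of
semigroups that violate Buchweitz' condition, and Kaplan and Ye \cite{KY} proved that it tends to
zero.

The first question is not answered completely: we do not treat curves with four or five exponents.
The last section contains some comments on them.

\section{Preliminaries}

\subsection{}
Let $\mO$ be a reduced one-dimensional Noetherian local ring with total ring of fractions $Q$.
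We assume that the normalisation $\overline\mO$ is finite over $\mO$ and that $\mO$ has a
canonical module $\omega$. We put $\delta(\mO)=\len(\overline\mO/\mO)$.
A fractional ideal is a finitely generated submodule of $Q$ containing
a unit of $Q$. Its degree is
\[
\deg I=\len(I/J)-\len(\mO/J),
\]
where $J$ is any fractional ideal contained in $I\cap\mO$. One has
$\deg (uI)=\deg I+\deg (u\mO)$ for every unit $u$ of $Q$.

The module $\omega$ is isomorphic to a fractional ideal, and we regard it as one. It satisfies
$\omega:\omega=\mO$, and
\begin{equation}\label{eq:duality}
\len(I/J)=\len\big((\omega:J)/(\omega:I)\big)
\end{equation}
for fractional ideals $J\subset I$. For these and the other facts on canonical modules used below we
refer to \cite{HK} and \cite[Sect.~3.3]{BH}.

\begin{defn}
The \textit{Buchweitz invariant} of $\mO$ is $b(\mO)=\deg\omega^2-2\deg\omega$.
\end{defn}

Replacing $\omega$ by $u\omega$ does not change this number, so it depends only on $\mO$.
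It vanishes if $\mO$ is Gorenstein.

\begin{lemma}\label{lem:module}
Let $w\in\omega$ be a unit of $Q$, and let $N=\omega/\mO w$. Then
\[
b(\mO)=\len(\mO/\Ann N)-\len N.
\]
If the residue field of $\mO$ is infinite, then $b(\mO)\leq\delta(\mO)$.
\end{lemma}

\begin{proof}
Put $K=w^{-1}\omega$. Then $\mO\subset K\subset K^2$ and $N\cong K/\mO$, so
$b(\mO)=\len(K^2/K)-\len N$. We have
\[
K:K^2=(K:K):K=\mO:K=\Ann N,
\]
and \eqref{eq:duality} gives $\len(K^2/K)=\len(\mO/\Ann N)$.
If the residue field is infinite, we can choose $w\in\omega$ as a generator of the
$\overline\mO$-module $\omega\overline\mO$. Then $K^2\subset\overline\mO$ and
$b(\mO)\leq\len(K^2/K)\leq\delta(\mO)$.
\end{proof}

\subsection{}
Let $\kk$ be an algebraically closed field of any characteristic and $C$ a reduced curve
singularity over $\kk$, with complete local ring $\mO$. We write $b(C)=b(\mO)$.

Let $V$ be a complete discrete valuation ring with residue field $\kk$, uniformiser $s$ and field of
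fractions $E$. A deformation of $C$ over $V$ is a complete Noetherian local flat $V$-algebra $R$ with
$R/sR\cong\mO$. The ring $R$ is reduced and Cohen--Macaulay of dimension two.
The generic fibre is $C_E=\Spec R[1/s]$. Its closed points are the height one primes $\p$ of $R$
not containing $s$, and their residue fields $\kappa(\p)$ are finite over $E$. We set
\[
b(C_E)=\sum_\p[\kappa(\p):E]\,b(R_\p),\qquad
\delta(C_E)=\sum_\p[\kappa(\p):E]\,\delta(R_\p).
\]
If $C$ is smoothable, then a general arc in a smoothing component gives a deformation over
$\kk[[s]]$ for which all the rings $R_\p$ are regular.

The following semicontinuity theorem is due to Buchweitz \cite{Bu}; see
\cite[Sect.~2]{St} for an account. We include a short proof, which is valid in all
characteristics, mixed characteristic included. It rests on the familiar argument, going back to
Gerstenhaber \cite{Ge}, that the dimension of the algebra generated by commuting matrices can only drop
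under specialisation.

\begin{thm}[Buchweitz]\label{thm:semicont}
For every deformation of $C$ one has $b(C)\leq b(C_E)$.
\end{thm}

\begin{proof}
Let $\omega_R$ be the canonical module of $R$. The element $s$ is not a zero divisor on it,
$\omega_R/s\omega_R\cong\omega$, and $(\omega_R)_\p$ is a canonical module of $R_\p$.
Take $w$ and $N$ as in Lemma \ref{lem:module} and lift $w$ to $\widetilde w\in\omega_R$.
The map $R\to\omega_R$, $1\mapsto\widetilde w$, is injective modulo $s$. Hence its cokernel
$\mathcal N$ has no $s$-torsion, and $\mathcal N/s\mathcal N=N$. As $V$ is complete and $\mathcal N$
is $s$-adically separated, $\mathcal N$ is a free $V$-module of rank $\len N$.

Choose $f_1,\dots,f_m\in R$ whose images form a $\kk$-basis of $\mO/\Ann N$. The endomorphisms of
$\mathcal N$ which they define are linearly independent modulo $s$, hence linearly independent over $E$.
Writing $\mathcal N_E=\mathcal N[1/s]$ we obtain
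\[
b(C)=m-\len N\leq \dim_E\big(R[1/s]/\Ann\mathcal N_E\big)-\dim_E\mathcal N_E.
\]
The module $\mathcal N_E$ has finite length, so it is the direct sum of its localisations
$(\omega_R)_\p/R_\p\widetilde w$, and the ring $R[1/s]/\Ann\mathcal N_E$ splits accordingly.
By Lemma \ref{lem:module}, applied to each $R_\p$, the right hand side equals $b(C_E)$.
\end{proof}

The fields $\kappa(\p)$ are infinite, so Lemma \ref{lem:module} also gives $b(C_E)\leq\delta(C_E)$.

\begin{cor}\label{cor:criterion}
If $b(C)>0$, then the generic fibre of every deformation of $C$ has a non-Gorenstein point, and
$\delta(C_E)\geq b(C)$. In particular $C$ is not smoothable.
\end{cor}

\subsection{Monomial curves}
Let $S\subset\N$ be a numerical semigroup, with genus $g(S)=|\N\setminus S|$. Its monomial curve
$C_S$ has complete local ring $\kk[[t^z: z\in S]]$. The $\delta$-invariant of $C_S$ is $g(S)$ and
its embedding dimension is the number of minimal generators of $S$. We write $b(S)=b(C_S)$.

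Let $G=\Z\setminus S$; this set contains the negative integers. Its largest element $F$ is the
Frobenius number. The semigroup is symmetric if $F-G=S$. For every $S$ the monomials $t^{-z}$,
$z\in G$, span a canonical module $\omega$ (as a complete vector space).

For subsets $Y,Y'\subset\Z$ with finite symmetric difference we put
$[Y:Y']=|Y\setminus Y'|-|Y'\setminus Y|$, and $\nu(Y)=[Y:\Z_{<0}]$. Thus $\nu(G)=g(S)$.
A monomial fractional ideal with set of exponents $-Y$ has degree
$[-Y:S]=\nu(Y)-1+g(S)$. Applying this to $\omega$ and $\omega^2$ gives
\begin{equation}\label{eq:bS}
b(S)=\nu(G+G)-3g(S)+1.
\end{equation}
In particular $b(S)$ does not depend on $\kk$.

\begin{remark}\label{rem:gaps}
Let $L=\N\setminus S$ be the set of gaps. If $1,2\in L$, then $L+L$ contains all integers from
$2$ to $F-1$, see \cite{Bu} or \cite[Thm.~1.3]{Ol}. Then \eqref{eq:bS} becomes
$b(S)=|L+L|-3(g(S)-1)$, and $b(S)>0$ is the usual form of Buchweitz' criterion.
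We do not use this in the proofs.
\end{remark}

\section{Six generators}

\subsection{}
The invariant $b$ is easy to estimate for a semigroup that is obtained by deleting elements from a
symmetric one.

\begin{prop}\label{prop:symmetric}
Let $S\subset\widetilde S$ be numerical semigroups, where $\widetilde S$ is symmetric with Frobenius
number $F$. Put
\[
H=\widetilde S\setminus S,\qquad D=\{z\in S\mid (z+\widetilde S)\cap H\neq\emptyset\}.
\]
Then $b(S)\geq|D|-2|H|$. Equality holds if every element of $H$ is at most $F$ and is smaller than
every element of $S\setminus D$.
\end{prop}

\begin{proof}
The canonical module $t^F\omega$ of $C_S$ has set of exponents
\[
K=F-(\Z\setminus S)=\widetilde S\cup(F-H).
\]
The second equality holds, and the union is disjoint, because $\widetilde S$ is symmetric.
So $K$ contains $S$, and the module $N=t^F\omega/\mO$ has length $|K\setminus S|=2|H|$. Its annihilator is the
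monomial ideal with exponents $\{z\in S\mid z+K\subset S\}$. No element of $D$ lies in this set, as
$\widetilde S\subset K$. The inequality follows from Lemma \ref{lem:module}.

Suppose that the additional condition holds, and let $z\in S\setminus D$. Then $z+\widetilde S\subset S$
by the definition of $D$. The elements of $z+F-H$ are larger than $F$, so they lie in
$\widetilde S$ and not in $H$. Hence $z+K\subset S$, and $\len(\mO/\Ann N)=|D|$.
\end{proof}

We therefore look for a semigroup with few generators, for which $D$ is more than twice as large as $H$.

\subsection{}
Fix integers $2\leq p\leq q$ and put $n=pq(q+1)$.

\begin{defn}
The semigroup $S_{p,q}$ is generated by the six numbers
\[
n+\alpha+\beta,\qquad \alpha\in\{0,1,p\},\quad \beta\in\{0,pq\}.
\]
\end{defn}

These numbers are distinct and lie between $n$ and $2n-1$, so they are minimal generators.
As $n$ is a multiple of $pq$, the semigroup is contained in
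\[
\widetilde S_{p,q}=\langle pq,\ n+1,\ n+p\rangle.
\]
Every integer $z$ can be written in exactly one way as
\[
z=hn+i+jp+rpq,\qquad h\in\Z,\quad 0\leq i<p,\quad 0\leq j<q,\quad 0\leq r\leq q.
\]
We call $h$ the \textit{level} and $(i,j,r)$ the \textit{digits} of $z$.

\begin{lemma}\label{lem:digits}
Let $z$ have level $h$ and digits $(i,j,r)$. Then $z\in\widetilde S_{p,q}$ if and only if
$h\geq i+j$, and $z\in S_{p,q}$ if and only if $h\geq\max\{i+j,r\}$.
The semigroup $\widetilde S_{p,q}$ is symmetric, with Frobenius number $F=(p+q-2)n-1$.
\end{lemma}

\begin{proof}
The elements of $\widetilde S_{p,q}$ are the numbers
\[
z=h'n+i'+j'p+r'pq
\]
with $h',i',j',r'\in\N$ and $i'+j'\leq h'$. In a sum of $h'$ generators of $S_{p,q}$ the terms $\alpha$
and $\beta$ can be chosen independently. So the elements of $S_{p,q}$ are the numbers having such an
expression with moreover $r'\leq h'$. This shows that the conditions are sufficient.

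Conversely, from such an expression one finds the level and the digits by carrying. This does not
decrease the coefficient of $n$ and does not increase the sum of the first two digits. Hence
$h\geq h'\geq i'+j'\geq i+j$. Suppose that also $r'\leq h'$. If $h'\geq q$, then $r\leq q\leq h$.
If $h'<q$, then $i'+j'p\leq ph'<pq$, so nothing is carried into the third digit, and
$r=r'\leq h$.

Finally, $F-z$ has level $p+q-3-h$ and digits $(p-1-i,\,q-1-j,\,q-r)$. It lies in
$\widetilde S_{p,q}$ if and only if $h<i+j$, that is, if and only if $z\notin\widetilde S_{p,q}$.
\end{proof}

\begin{thm}\label{thm:six}
For $2\leq p\leq q$ one has
\[
b(S_{p,q})=\sum_{i=0}^{p-1}(i-1)\binom{q+1-i}{2}.
\]
If $p\geq4$ and $q\geq6$, then this number is positive, and the monomial curve of $S_{p,q}$ is a
non-smoothable curve of embedding dimension six.
\end{thm}

\begin{proof}
We apply Proposition \ref{prop:symmetric} to $S_{p,q}\subset\widetilde S_{p,q}$. By Lemma
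\ref{lem:digits} the set $H$ is given by $i+j\leq h<r$. All its elements have level less than $q$,
so they are at most $qn-1\leq F$. An element of $S_{p,q}$ of level at least $q$ is larger than all
elements of $H$, and does not lie in $D$. If $z\in S_{p,q}$ has level $h<q$, then $z+(q-r)pq$ has level $h$
and digits $(i,j,q)$, so it lies in $H$. Thus $D$ consists exactly of the elements of $S_{p,q}$ of level less
than $q$, and the condition for equality is satisfied.

For $0\leq h<q$ let $W(h)$ be the number of pairs $(i,j)\in\N^2$ with $i<p$ and $i+j\leq h$.
At level $h$ the set $D$ has $(h+1)W(h)$ elements and $H$ has $(q-h)W(h)$ elements. Therefore
\[
b(S_{p,q})=\sum_{h=0}^{q-1}(3h+1-2q)W(h)
=\sum_{i=0}^{p-1}\ \sum_{h=i}^{q-1}(3h+1-2q)(h-i+1).
\]
With $m=q-i$ and $u=h-i+1$ the inner sum is
\[
\sum_{u=1}^{m}u\,(3u+i-2-2m)=\binom{m+1}{2}\big((2m+1)+i-2-2m\big)=(i-1)\binom{m+1}{2}.
\]
This proves the formula. The terms with $i\leq3$ add up to $q^2-7q+7$, which is positive for
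$q\geq6$, and the other terms are positive. Now use Corollary \ref{cor:criterion}.
\end{proof}

\begin{ex}
The first case is $p=4$, $q=6$, with semigroup
\[
\langle 168,169,172,192,193,196\rangle\subset\langle 24,169,172\rangle.
\]
The numbers in the proof are as follows.
\[
\begin{array}{c||c|c|c|c|c|c||c}
h&0&1&2&3&4&5&\text{total}\\ \hline
W(h)&1&3&6&10&14&18&\\
D&1&6&18&40&70&108&243\\
H&6&15&24&30&28&18&121
\end{array}
\]
The six coordinates act on the $242$-dimensional space $N$ and generate an algebra of dimension
$243$, so $b=1$. The symmetric semigroup has genus $672$, and hence $g=793$. In the notation of Remark
\ref{rem:gaps} we have $|L+L|=2377$, whereas $3g-3=2376$.
\end{ex}

\begin{ex}\label{ex:diagonal}
For $p=q$ we have $W(h)=\binom{h+2}{2}$, so $|H|=\binom{q+3}{4}$ and
$|D|+|H|=(q+1)\binom{q+2}{3}$. This gives
\[
b(S_{q,q})=\frac{q-5}{4}\binom{q+2}{3},\qquad
g(S_{q,q})=q^2(q^2-1)+\binom{q+3}{4}.
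\]
The quotient $b/g$ tends to $\frac1{25}$ as $q\to\infty$.

The numbers have a geometric meaning. The generators $n+\alpha+\beta$ form a $3\times2$ array, and the
curve lies on the cone over the Segre threefold $\P^2\times\P^1\subset\P^5$. For $h<q$ the set $D$ has
$h^0(\mO(h,h))$ elements of level $h$, and $H$ has $h^1(\mO(h,h-q-1))$. For large $q$ the first of these
numbers sums to about $q^4/8$ and the second to about $q^4/24$. The ratio $3$ exceeds the ratio $2$
required by Proposition \ref{prop:symmetric}.
\end{ex}

\section{Positive density}

\subsection{}
The Frobenius number of a semigroup can be expressed as a covering radius of the lattice of relations
between its generators. This is due to Kannan \cite{Ka}, and it underlies Marklof's theorem on the
distribution of Frobenius numbers \cite{Ma}. We give a description of the same kind for $b(S)$.

Let $B$ be a real $e\times(e-1)$ matrix of rank $e-1$, whose columns are orthogonal to a vector with
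positive entries. The function
\[
N_B(\xi)=\max_{1\leq i\leq e}(B\xi)_i,\qquad\xi\in\R^{e-1},
\]
is convex and positively homogeneous, and it is positive for $\xi\neq0$. We define continuous functions on
the torus $\R^{e-1}/\Z^{e-1}$ by
\[
\rho_B(\xi)=\min_{u\in\Z^{e-1}}N_B(u-\xi),\qquad
\sigma_B(\xi)=\max_{\zeta}\big(\rho_B(\zeta)+\rho_B(\xi-\zeta)\big).
\]
A bar denotes the mean value of a function on this torus.

\begin{prop}\label{prop:integral}
Let $a=(a_1,\dots,a_e)$ be a system of positive generators, not necessarily minimal, of a numerical
semigroup $S$, and let $A=a_1+\dots+a_e$. Let the columns of $B$ be a basis of the lattice
$\Lambda=\{x\in\Z^e\mid a\cdot x=0\}$. Then
\[
A\,\overline\rho_B=g(S)+\frac{A-1}{2},\qquad
A\,(\overline\sigma_B-3\overline\rho_B)=b(S).
\]
\end{prop}

\begin{proof}
Let $\one=(1,\dots,1)$. We use coordinates $(\xi,\tau)$ on $\R^e$, defined by $x=B\xi+\tau\one$. Up to a
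common sign the signed maximal minors of $B$ are the $a_i$, so the volume element is $A\,d\xi\,d\tau$.
Put $f(x)=a\cdot\lfloor x\rfloor$, where the integer part is taken in each coordinate. This function descends to
$\R^e/\Lambda$, and there each of its level sets is the bijective image of a unit cube.

Let $Y\subset\Z$ be non-empty and bounded above, with $Y-S\subset Y$. For fixed $\xi$, the function $f$ is a
right continuous step function of $\tau$, whose jumps lie in $S$. So
\[
\Omega_Y=\{x\mid f(x)\in Y\}
\]
is given by an inequality $\tau<\tau_Y(\xi)$, where $\tau_Y$ is a function on the torus. Comparing volumes
for two such sets gives
\[
A\,(\overline\tau_Y-\overline\tau_{Y'})=[Y:Y'].
\]
For almost all $x$ we have $f(\one-x)=-f(x)$. So, up to a set of measure zero, the map
$(\xi,\tau)\mapsto(-\xi,1-\tau)$ takes $\Omega_{\Z_{<0}}$ to the complement of $\Omega_{\Z_{\leq0}}$. The
two mean values belonging to these sets therefore have sum $1$, and their difference is $1/A$. It follows that
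\begin{equation}\label{eq:mean}
A\,\overline\tau_Y=\nu(Y)+\frac{A-1}{2}.
\end{equation}

Now $f(x)\in S$ if and only if $\lfloor x\rfloor\in\Lambda+\N^e$, that is, if and only if $x\geq Bu$
coordinatewise for some $u\in\Z^{e-1}$. This says that $\tau\geq\rho_B(\xi)$. Hence $\tau_G=\rho_B$ for
$G=\Z\setminus S$, and \eqref{eq:mean} gives the first formula.

The Minkowski sum $\Omega_G+\Omega_G$ is the set $\tau<\sigma_B(\xi)$. We claim that it equals
$\Omega_{G+G+A}$. If $x=x'+x''$ with $x',x''\in\Omega_G$, then
$\lfloor x\rfloor=\lfloor x'\rfloor+\lfloor x''\rfloor+\one-v$ with $v\in\{0,1\}^e$. So
$f(x)=f(x')+(f(x'')-a\cdot v)+A$, which lies in $G+G+A$ because $G-S\subset G$. Conversely, let
$f(x)\in G+G+A$. As $a$ maps $\Z^e$ onto $\Z$, we can write $\lfloor x\rfloor=y'+y''+\one$ with
$y',y''\in\Z^e$ and $a\cdot y',\,a\cdot y''\in G$. The vector $\theta=\frac12(\one+x-\lfloor x\rfloor)$ lies in
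$[0,1)^e$, so $x=(y'+\theta)+(y''+\theta)$ lies in $\Omega_G+\Omega_G$. This proves the claim.

By \eqref{eq:mean} we get $A\,\overline\sigma_B=\nu(G+G)+A+\frac{A-1}{2}$, and therefore
\[
A\,(\overline\sigma_B-3\overline\rho_B)=\nu(G+G)-3g(S)+1.
\]
By \eqref{eq:bS} this is $b(S)$.
\end{proof}

\subsection{}
The condition $\overline\sigma_B>3\overline\rho_B$ defines an open cone of matrices. To obtain semigroups from
it we need integer matrices which are \textit{primitive}, in the sense that their maximal minors have no
common factor. The next lemma is a special case of Ekedahl's sieve \cite{Ek}; we recall the argument.

\begin{lemma}\label{lem:sieve}
Let $d=e(e-1)$ and let $\mathcal V$ be an open cube of side at most $1$ in the space of real
$e\times(e-1)$ matrices. There is a $c>0$ such that $T\mathcal V$ contains at least $cT^d$ primitive integer
matrices for all large $T$.
\end{lemma}

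\begin{proof}
Call a matrix bad at the prime $l$ if its columns are linearly dependent modulo $l$. The proportion of bad
residue classes is $\pi_l=1-\prod_{j=2}^e(1-l^{-j})\leq 2l^{-2}$, so $c_0=\prod_l(1-\pi_l)$ is positive.
For fixed $P$, the number of integer matrices in $T\mathcal V$ that are bad at no prime $l\leq P$ is at least
$(c_0\vol\mathcal V+o(1))T^d$. The number of those that are bad at a prime $P<l\leq T$ is at most
$(2T)^d\sum_{l>P}2l^{-2}$. For large $P$ this is less than $\frac12c_0\vol\mathcal V\cdot T^d$.

It remains to show that only $O(T^{d-1})$ matrices are bad at a prime $l>T$. We may discard the
$O(T^{d-1})$ matrices with a vanishing minor of any size. If $B$ is bad at $l$, let $j$ be minimal such that the
first $j$ columns are dependent modulo $l$. There is a set $I$ of $j-1$ rows, on which the minor of the first
$j-1$ columns is not divisible by $l$. As $j-1\leq e-2$, there are two further rows $r$ and $r'$.
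Fix $j$, $I$, $r$, $r'$ and all entries of $B$ except $B_{r'j}$. The prime $l$ divides the minor of the first
$j$ columns on $I\cup\{r\}$. This is a fixed non-zero integer of size $O(T^{e-1})$, which leaves $O(1)$ choices
for $l>T$. As $l$ also divides the minor on $I\cup\{r'\}$, the entry $B_{r'j}$ is determined modulo $l$, and
so there is at most one value for it.
\end{proof}

\begin{prop}\label{prop:spread}
Let $\eta\geq0$. Suppose that a numerical semigroup $S_0$ is generated by $e$ positive integers with sum $A_0$,
and that
\[
b(S_0)>\eta\left(g(S_0)+\frac{A_0-1}{2}\right).
\]
Then there is a $c>0$ such that for all large $X$ at least $cX^e$ numerical semigroups $S$ have exactly $e$ minimal
generators, all at most $X$, and satisfy $b(S)>\eta\,g(S)$.
\end{prop}

\begin{proof}
Let the columns of $B_0$ be a basis of the lattice of relations between the given generators. By Proposition
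\ref{prop:integral} we have $\overline\sigma_{B_0}>(3+\eta)\overline\rho_{B_0}$. Choose $0<\varepsilon<1$ with
\[
(1-\varepsilon)\,\overline\sigma_{B_0}>(3+\eta)(1+\varepsilon)\,\overline\rho_{B_0}.
\]
Take a cube $\mathcal V$ around $B_0$, so small that the following holds for $B,B'\in\mathcal V$.
\begin{enumerate}
\item The maximal minors of $B$ have the same signs as those of $B_0$.
\item One has $(1-\varepsilon)N_{B_0}\leq N_B\leq(1+\varepsilon)N_{B_0}$.
\item If $B'=BU$ with $U$ an integer matrix, then $U$ is the identity.
\end{enumerate}
Condition (2) can be achieved because $N_{B_0}$ is positive on the unit sphere, and (3) because
$U=(B^tB)^{-1}B^tB'$ is close to the identity. The inequalities in (2) pass to $\rho$ and to $\sigma$. Both
functions are multiplied by $T$ if $B$ is. So $\overline\sigma_B>(3+\eta)\overline\rho_B$ for all
$B\in T\mathcal V$ and all $T>0$.

Let $B\in T\mathcal V$ be a primitive integer matrix. By (1), its signed maximal minors form, after a common change
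of sign, a vector $a$ of coprime positive integers. The columns of $B$ are a basis of the lattice of relations of $a$.
For the semigroup $S=\langle a_1,\dots,a_e\rangle$ Proposition \ref{prop:integral} gives
\[
b(S)>\eta A\,\overline\rho_B\geq\eta\,g(S).
\]
If some $a_i$ were in the semigroup generated by the others, there would be a relation with largest coordinate
$1$, that is, a vector $u\in\Z^{e-1}$ with $N_B(u)=1$. But $N_{B_0}(u)$ is a positive integer for $u\neq0$, so
$N_B(u)\geq(1-\varepsilon)T$. For large $T$ the $a_i$ are therefore distinct and are the minimal generators of $S$.

By (3) different matrices $B$ give different vectors $a$, so each semigroup arises at most $e!$ times. The $a_i$ are
at most $c_1T^{e-1}$, with $c_1$ independent of $T$. Define $T$ by $X=c_1T^{e-1}$. Then Lemma \ref{lem:sieve}
provides at least a constant times $T^{e(e-1)}=(X/c_1)^e$ semigroups.
\end{proof}

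There are at most $X^e$ semigroups with $e$ minimal generators, all at most $X$. So the next theorem concerns a
positive proportion of them.

\begin{thm}\label{thm:density}
Let $e\geq6$ and $0<\eta<\frac1{25}$. There is a $c>0$ such that for all large $X$ at least $cX^e$ numerical
semigroups $S$ with exactly $e$ minimal generators, all at most $X$, have the following properties.
The curve $C_S$ is not smoothable, in any characteristic. The generic fibre of every deformation of $C_S$ has a
non-Gorenstein point, and its $\delta$-invariant is larger than $\eta\,g(S)$.
\end{thm}

\begin{proof}
Take $S_0=S_{q,q}$, with its six minimal generators and $e-6$ further copies of $n$. Then $A_0=O(q^3)$. By Example
\ref{ex:diagonal} the genus grows like $q^4$ and $b/g$ tends to $\frac1{25}$. So the hypothesis of Proposition
\ref{prop:spread} holds for large $q$. The semigroups provided by that proposition satisfy $b(S)>\eta\,g(S)$, and
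Corollary \ref{cor:criterion} applies to them.
\end{proof}

\section{Fewer generators}
Our construction does not go below six generators. For $p=1$ it gives the semigroup
$\langle n,n+1,n+q,n+q+1\rangle$, and the Segre threefold is replaced by the quadric $\P^1\times\P^1$. The count in
the proof of Theorem \ref{thm:six} then yields $|D|-2|H|=-\binom{q+1}{2}$. The ratio $|D|/|H|$ tends to the critical
value $2$, but from below.

By Proposition \ref{prop:spread}, a single semigroup with five generators and $b>0$ would make a positive proportion
of the monomial curves in $\A^5$ non-smoothable. We have not found one. With no better evidence than this, we
expect that six is the exact bound for Buchweitz' invariant.

\begin{conj}
Every numerical semigroup $S$ with at most five generators satisfies $b(S)\leq0$.
\end{conj}

If this is true, then a non-smoothable monomial curve in $\A^5$, should one exist, has to be detected by a different
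obstruction.

\end{document}
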